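\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{maintheo}[theo]{Main Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{clai}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}

\newcommand{\om}{\omega}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\aB}{\mathfrak{a}_{\mathrm{Borel}}}
\newcommand{\acl}{\mathfrak{a}_{\mathrm{closed}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
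\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\subs}{\subseteq}
\newcommand{\pos}[1]{({#1}^{<\omega})^+}

\begin{document}

\title{On the Borel almost disjointness number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E17, 03E35, 03E15}
\keywords{cardinal characteristics; mad families; distributivity matrices; Canjar filters; forcing}

\begin{abstract}
The Borel almost disjointness number $\aB$ is the least number of Borel sets whose union is a mad family. We prove that $\h\leq\aB$, which answers a question of Raghavan. In fact, $\min\{\bb,\sss\}\leq\aB$ holds unless there is a distributivity matrix of height~$\om_1$. We also construct, for every regular uncountable~$\kappa$, a model of $\bb=\kappa<\aB=\kappa^+$. The model is obtained by forcing with $\B$-Canjar ultrafilters.
\end{abstract}

\maketitle

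\section{Introduction}

By a theorem of Mathias~\cite{Mathias}, a mad family\footnote{Mad families are infinite throughout. For basic definitions, see Section~\ref{sec:prelim}.} is never analytic. It can therefore not be assembled from countably many Borel pieces. Brendle and Khomskii~\cite{BK} introduced two cardinal characteristics which count how many pieces are needed.

\begin{defi}
The \emph{Borel almost disjointness number} $\aB$ is the least cardinal~$\mu$ such that some mad family is the union of $\mu$ many Borel subsets of~$[\om]^\om$. The cardinal $\acl$ is defined in the same way with closed sets.
\end{defi}

So $\om_1\leq\aB\leq\acl\leq\af$. These cardinals behave quite differently from~$\af$. While $\bb\leq\af$ holds in ZFC, it is shown in~\cite{BK} that $\acl<\bb$ is consistent. This raises two problems about their position among the classical characteristics.

The first problem is to find a lower bound which replaces~$\bb$. Raghavan proved that $\mathfrak t\leq\aB$ and asked whether the tower number $\mathfrak t$ can be improved to the distributivity number~$\h$; the question has also been posed for the larger cardinal $\acl$ (see \cite{BK} and~\cite[Section~3]{RS}). We give a positive answer. Recall that $\h\leq\min\{\bb,\sss\}$, and that $\om_1<\h<\min\{\bb,\sss\}$ is consistent~\cite{DS}, so the following says more than what was asked for.

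\begin{maintheo}\label{main:ZFC}
If $\h>\om_1$, then $\min\{\bb,\sss\}\leq\aB$. In particular, $\h\leq\aB\leq\acl$ holds in ZFC.
\end{maintheo}

The second problem is whether $\bb$ is an upper bound. Raghavan and Shelah~\cite{RS} showed that $\dd=\om_1$ implies $\acl=\om_1$, and Pelayo G\'omez~\cite{PG} recently obtained $\af=\om_1$ from the same hypothesis. On the other hand, Brendle and Raghavan~\cite{BR} proved the consistency of $\bb<\acl$, extending the results of Shelah~\cite{Shelah} and Brendle~\cite{Brendle} on $\bb<\af$. Their theorem concerns closed sets, and it is not known whether $\aB=\acl$. As far as we are aware, it has remained open whether $\bb=\om_1$ implies $\aB=\om_1$. We show that it does not.

\begin{maintheo}\label{main:con}
Let $V_0$ be a model of ZFC and GCH, and let $\kappa$ be a regular uncountable cardinal in~$V_0$. Then there is a c.c.c.\ extension~$W$ of~$V_0$ in which
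\[
\pp=\h=\bb=\kappa<\sss=\aB=\cc=\kappa^+.
\]
\end{maintheo}

For $\kappa=\om_1$, this gives a model without $\boldsymbol{\Sigma}^1_2$ mad families in which no real is dominating over~$L$ (see Corollary~\ref{coro:L}).

Both proofs start from a way of replacing an analytic almost disjoint family by countably many subsets of~$\om$. In its simplest form it reads as follows (see Section~\ref{sec:cover}).

\begin{prop}\label{prop:cover}
Let $A$ be an analytic almost disjoint family, and let $\U$ be an ultrafilter with $\U\cap A=\emptyset$. Then there are sets $X_j\notin\U$, for $j\in\om$, such that every member of~$A$ is a subset of some~$X_j$.
\end{prop}

The sets $X_j$ are produced by a transfinite derivative. Using a derivative to analyze analytic almost disjoint families is an idea of T\"ornquist~\cite{Tornquist}; ours is a variant which is taken relative to an ideal. For Main Theorem~\ref{main:ZFC}, we run many such derivatives at the same time. Each step can be carried out on a dense open subset of~$[\om]^\om$, and this yields a refining system of $\om_1$ many mad families. We show that it is a distributivity matrix if $\aB<\min\{\bb,\sss\}$ (see Section~\ref{sec:matrix}). Here we view countably many members of the given family as the columns of an array, a device which also appears in the work of Schrittesser and T\"ornquist~\cite{ST}.

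For Main Theorem~\ref{main:con}, we follow the method by which Fischer, Koelbing and Wohofsky~\cite{FKW} keep $\bb$ small. We fix an unbounded family~$\B$ and use a finite support iteration of Mathias forcings with respect to $\B$-Canjar filters (see Section~\ref{sec:iteration}). As in~\cite{FKW}, $\B$-Canjarness is verified in two steps: a function $f\in\B$ is chosen for a small part of the filter, and then the rest of the filter is shown not to spoil it. In~\cite{FKW} the second step is a genericity argument. We secure it by putting a compact set into the filter (see Section~\ref{subsec:avoid}). Proposition~\ref{prop:cover} then ensures that the generic real is almost disjoint even from those members of the Borel pieces which appear later in the iteration.

We close with some discussion and open questions in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

This section fixes our notation. Everything in it is standard and can be found in~\cite{Blass}.

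For $a,b\subs\om$, we write $b\subs^*a$ if $b\setminus a$ is finite, and we call $a$ and $b$ \emph{almost disjoint} if $a\cap b$ is finite. A set $A\subs[\om]^\om$ is an \emph{almost disjoint family} if any two distinct members are almost disjoint. It is a \emph{mad family} if, in addition, it is infinite and no infinite set is almost disjoint from all of its members. We say that $A$ is \emph{covered} by $\mathcal X\subs\pow(\om)$ if every member of $A$ is a subset of a member of~$\mathcal X$.

All filters and ideals are on~$\om$ and proper. Filters contain the cofinite sets, and ideals contain the finite sets. We write $\F^*$ for the ideal dual to a filter~$\F$, and $\I^*$ for the filter dual to an ideal~$\I$. An ideal $\I$ \emph{decides} $X\subs\om$ if $X\in\I\cup\I^*$. We identify $\pow(\om)$ with the compact space~$2^\om$. For $t\in\om^{<\om}$, let $[t]$ be the set of all $r\in\om^\om$ which extend~$t$.

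For $f,g\in\om^\om$, we write $f\leq^*g$ if $f(n)\leq g(n)$ for all but finitely many~$n$. The cardinals $\bb$ and $\dd$ are the least sizes of an unbounded and of a cofinal subset of $(\om^\om,\leq^*)$, respectively. A set $X$ \emph{splits} $x\in[\om]^\om$ if both $x\cap X$ and $x\setminus X$ are infinite. The splitting number~$\sss$ is characterized as the largest cardinal such that, given $x\in[\om]^\om$ and fewer than $\sss$ many sets, some infinite subset of~$x$ is split by none of them. The cardinal $\pp$ is the least size of a subset of a filter which has no infinite pseudo-intersection.

A set $D\subs[\om]^\om$ is \emph{dense open} if it is downward closed under~$\subs^*$ and every infinite set has a subset in~$D$. Every dense open set contains a mad family, and countable intersections of dense open sets are dense open. The distributivity number~$\h$ from~\cite{BPS} is the least number of dense open sets whose intersection is not dense.

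Following~\cite{FKW}, a \emph{distributivity matrix of height~$\lambda$} is a sequence $\langle M_\xi\mid\xi<\lambda\rangle$ of mad families such that later ones refine earlier ones (with respect to~$\subs^*$) and no mad family refines all of them. A set $y\in[\om]^\om$ \emph{intersects} such a refining sequence if it is almost contained in a member of each~$M_\xi$. A refining sequence which is intersected by no set is a distributivity matrix, and $\h$ is the least height of a distributivity matrix. We will use the inequalities
\begin{equation}\label{eq:ZFC}
\om_1\leq\pp\leq\h\leq\min\{\bb,\sss\}.
\end{equation}

\section{Covering analytic almost disjoint families}\label{sec:cover}

In this section, we fix a nonempty analytic almost disjoint family~$A$ and a continuous function $g\colon\om^\om\to[\om]^\om$ with range~$A$. For closed $C\subs\om^\om$ and $t\in\om^{<\om}$, let
\[
S(t,C):=\bigcup\{g(r)\mid r\in[t]\cap C\}.
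\]
This is a subset of~$\om$. Almost disjointness enters through the following lemma.

\begin{lemm}\label{lemm:baire}
Let $\F$ be a filter with $\F\cap A=\emptyset$, and let $C\subs\om^\om$ be closed and nonempty. Then there is $t\in\om^{<\om}$ such that $[t]\cap C\neq\emptyset$ and $S(t,C)\notin\F$.
\end{lemm}

\begin{proof}
Assume that $S(t,C)\in\F$ whenever $[t]$ meets~$C$. By the continuity of~$g$, the sets
\begin{align*}
O&:=\{(r,r')\in C\times C\mid g(r)\neq g(r')\},\\
O_n&:=\{(r,r')\in C\times C\mid g(r)\cap g(r')\not\subs n\}\qquad(n\in\om)
\end{align*}
are open in $C\times C$. To see that they are dense, suppose that $[t]$ and $[t']$ meet~$C$.

The function $g$ is not constant on $[t]\cap C$, because its constant value would be $S(t,C)\in\F\cap A$. So $O$ meets $[t]\times[t']$. The set $S(t,C)\cap S(t',C)$ belongs to~$\F$, so it has an element $k\geq n$. Choose $r\in[t]\cap C$ and $r'\in[t']\cap C$ with $k\in g(r)$ and $k\in g(r')$. Then $(r,r')\in O_n$.

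By the Baire category theorem, there is a pair $(r,r')\in O\cap\bigcap_nO_n$. Now $g(r)$ and $g(r')$ are distinct members of~$A$ with infinite intersection, a contradiction.
\end{proof}

\begin{defi}\label{defi:derivative}
Let $\I$ be an ideal. By recursion on $\xi<\om_1$, we define closed sets $C^\xi(\I)\subs\om^\om$ as follows:
\begin{enumerate}
\item $C^0(\I):=\om^\om$,
\item $C^{\xi+1}(\I):=C^\xi(\I)\setminus\bigcup\{[t]\mid S(t,C^\xi(\I))\in\I\}$,
\item $C^\xi(\I):=\bigcap_{\eta<\xi}C^\eta(\I)$ if $\xi$ is a limit.
\end{enumerate}
For $\xi\leq\om_1$, we call $\I$ \emph{$\xi$-stable} (for~$g$) if it decides $S(t,C^\eta(\I))$ for all $t\in\om^{<\om}$ and all $\eta<\xi$.
\end{defi}

Enlarging a $\xi$-stable ideal does not affect the first $\xi$ steps:

\begin{lemm}\label{lemm:persist}
Let $\xi<\om_1$, let $\I$ be $\xi$-stable, and let $\J\supseteq\I$ be an ideal. Then $C^\eta(\J)=C^\eta(\I)$ for all $\eta\leq\xi$, and $\J$ is $\xi$-stable.
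\end{lemm}

\begin{proof}
Since $\J$ is proper, a set which is decided by~$\I$ belongs to~$\I$ if and only if it belongs to~$\J$. The first assertion follows from this by induction on~$\eta$. The second follows from the first.
\end{proof}

\begin{lemm}\label{lemm:cover}
Let $\I$ be an $\om_1$-stable ideal with $A\subs\I$. Then $A$ is covered by a countable subset of~$\I$.
\end{lemm}

\begin{proof}
Write $C^\xi$ for $C^\xi(\I)$. Suppose that $C^\xi\neq\emptyset$. By Lemma~\ref{lemm:baire}, there is $t$ such that $[t]$ meets $C^\xi$ and $S(t,C^\xi)\notin\I^*$. By stability, $S(t,C^\xi)\in\I$, and hence $C^{\xi+1}\subsetneq C^\xi$. There is no strictly decreasing $\om_1$-sequence of closed subsets of~$\om^\om$, so $C^\delta=\emptyset$ for some $\delta<\om_1$. Let
\[
\mathcal X:=\I\cap\{S(t,C^\xi)\mid t\in\om^{<\om},\ \xi<\delta\}.
\]
Given $r\in\om^\om$, there is $\xi<\delta$ with $r\in C^\xi\setminus C^{\xi+1}$. So there is $t$ with $r\in[t]$ and $S(t,C^\xi)\in\I$. Then $g(r)\subs S(t,C^\xi)\in\mathcal X$.
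\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
We may assume that $A\neq\emptyset$. The ideal $\U^*$ contains~$A$ and decides every set, so Lemma~\ref{lemm:cover} applies.
\end{proof}

\section{A distributivity matrix of height $\om_1$}\label{sec:matrix}

In this section, we prove Main Theorem~\ref{main:ZFC}. We first attach an ideal to every infinite subset of~$\om$ (see Section~\ref{subsec:ideals}), and then sort the infinite sets by the stability of their ideals (see Section~\ref{subsec:levels}).

\subsection{The ideals $\I_x$}\label{subsec:ideals}

Let $A$ be an infinite almost disjoint family. Fix distinct sets $a_n\in A$ for $n\in\om$, and let $\langle a_n(k)\mid k\in\om\rangle$ be the increasing enumeration of~$a_n$. For $X\subs\om$ and $x\in[\om]^\om$, let
\begin{align*}
X^{(n)}&:=\{k\in\om\mid a_n(k)\in X\},\\
\I_x&:=\{X\subs\om\mid X^{(n)}\cap x\text{ is finite for all but finitely many }n\in x\}.
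\end{align*}
Clearly, $\I_x$ is an ideal, and $y\subs^*x$ implies $\I_x\subs\I_y$. Moreover, $A\subs\I_x$, because each member of~$A$ has infinite intersection with at most one~$a_n$.

The next two lemmas are the places where $\sss$ and $\bb$ are used.

\begin{lemm}\label{lemm:decide}
Let $x\in[\om]^\om$, and let $\mathcal X\subs\pow(\om)$ have size less than~$\sss$. Then there is an infinite $y\subs x$ such that $\I_y$ decides every member of~$\mathcal X$.
\end{lemm}

\begin{proof}
Choose an infinite $x'\subs x$ which is not split by any $X^{(n)}$ with $X\in\mathcal X$ and $n\in\om$. For $X\in\mathcal X$, let $N_X:=\{n\mid x'\subs^*X^{(n)}\}$. Note that $X^{(n)}\cap x'$ is finite for $n\notin N_X$. Choose an infinite $y\subs x'$ which is not split by any~$N_X$. If $y\cap N_X$ is finite, then $X\in\I_y$. If $y\subs^*N_X$, then $\om\setminus X\in\I_y$.
\end{proof}

\begin{lemm}\label{lemm:diagonal}
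Let $y\in[\om]^\om$. If $A$ is covered by a set $\mathcal X\subs\I_y$ of size less than~$\bb$, then $A$ is not maximal.
\end{lemm}

\begin{proof}
For $X\in\mathcal X$, choose $f_X\in\om^\om$ such that $X^{(n)}\cap y\subs f_X(n)$ for all but finitely many $n\in y$. Fix $f$ with $f_X\leq^*f$ for all $X\in\mathcal X$. For $n\in y$, pick $k_n\in y$ with $k_n\geq\max\{n,f(n)\}$, and let
\[
z:=\{a_n(k_n)\mid n\in y\}.
\]
This set is infinite, since $a_n(k_n)\geq n$. For each $X\in\mathcal X$, we have $a_n(k_n)\notin X$ for all but finitely many $n\in y$. So $z$ is almost disjoint from all members of~$\mathcal X$, and hence from all members of~$A$.
\end{proof}

\subsection{The levels of the matrix}\label{subsec:levels}

\begin{theo}\label{theo:matrix}
Suppose that some mad family is the union of fewer than $\min\{\bb,\sss\}$ many analytic sets. Then there is a distributivity matrix of height~$\om_1$.
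\end{theo}

\begin{proof}
Let $A=\bigcup_{i<\mu}A_i$ be mad, where $\mu<\min\{\bb,\sss\}$ and each $A_i$ is nonempty and analytic. For each $i<\mu$, fix a continuous function $g_i$ from $\om^\om$ onto~$A_i$, and let $S_i(t,C)$ and $C_i^\xi(\I)$ be defined from~$g_i$ as in Section~\ref{sec:cover}. Define the ideals $\I_x$ from~$A$ as above. For $\xi<\om_1$, let
\[
D_\xi:=\{x\in[\om]^\om\mid\I_x\text{ is $\xi$-stable for $g_i$, for every }i<\mu\}.
\]

\begin{clai}
$D_\xi$ is dense open for every $\xi<\om_1$.
\end{clai}

\begin{proof}
By Lemma~\ref{lemm:persist}, $D_\xi$ is downward closed under~$\subs^*$. We prove density by induction on~$\xi$. We have $D_0=[\om]^\om$. If $\xi$ is a limit, then $D_\xi=\bigcap_{\eta<\xi}D_\eta$ is a countable intersection of dense open sets.

For the successor step, it suffices to find a member of $D_{\xi+1}$ below a given $x\in D_\xi$. By Lemma~\ref{lemm:decide}, there is an infinite $y\subs x$ such that $\I_y$ decides $S_i(t,C_i^\xi(\I_x))$ for all $i<\mu$ and all~$t$. By Lemma~\ref{lemm:persist}, $y\in D_\xi$ and $C_i^\xi(\I_y)=C_i^\xi(\I_x)$ for all~$i$. Therefore $y\in D_{\xi+1}$.
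\end{proof}

Now we choose mad families $M_\xi\subs D_\xi$ by recursion on $\xi<\om_1$, such that $M_\xi$ refines $M_\eta$ for all $\eta<\xi$. This is possible because the sets which intersect the countable sequence $\langle M_\eta\mid\eta<\xi\rangle$ form a dense open set.

Assume towards a contradiction that some $y$ intersects $\langle M_\xi\mid\xi<\om_1\rangle$. Then $y\in D_\xi$ for all $\xi<\om_1$, so $\I_y$ is $\om_1$-stable for every~$g_i$. By Lemma~\ref{lemm:cover}, each $A_i$ is covered by countably many members of~$\I_y$. Hence $A$ is covered by at most $\mu\cdot\aleph_0<\bb$ many members of~$\I_y$. By Lemma~\ref{lemm:diagonal}, $A$ is not maximal, a contradiction. So $\langle M_\xi\mid\xi<\om_1\rangle$ is a distributivity matrix.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:ZFC}]
If $\h>\om_1$, there is no distributivity matrix of height~$\om_1$. So Theorem~\ref{theo:matrix} and~\eqref{eq:ZFC} yield $\h\leq\min\{\bb,\sss\}\leq\aB$. If $\h=\om_1$, then $\h\leq\aB$ is the theorem of Mathias~\cite{Mathias} that there is no analytic mad family.
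\end{proof}

\section{$\B$-Canjar filters}\label{sec:Canjar}

We now turn to Main Theorem~\ref{main:con}. This section provides the iterands. Throughout, $\B\subs\om^\om$ is an unbounded family of increasing functions which is \emph{countably directed}, i.e., each countable subset of~$\B$ has a $\leq^*$-upper bound in~$\B$.

\begin{defi}
For a filter~$\F$, \emph{Mathias forcing} $\MM(\F)$ consists of the pairs $(s,Y)$ with $s\in[\om]^{<\om}$ and $Y\in\F$. We let $(s',Y')\leq(s,Y)$ if $s'$ end-extends~$s$, $Y'\subs Y$, and $s'\setminus s\subs Y$. The filter $\F$ is \emph{$\B$-Canjar} if $\MM(\F)$ forces that $\B$ is unbounded.
\end{defi}

The forcing $\MM(\F)$ is $\sigma$-centered and adds an infinite pseudo-intersection of~$\F$.

\subsection{Two known theorems}

Let $X$ be a set of nonempty finite subsets of~$\om$. We write $X\in\pos{\F}$ if every member of~$\F$ has a subset in~$X$. For a sequence $\bar X=\langle X_n\mid n\in\om\rangle$ of such sets and $f\in\om^\om$, let
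\[
\bar X_f:=\bigcup_{n\in\om}\bigl(X_n\cap\pow(f(n))\bigr).
\]
We use the same two tools as~\cite[Section~5]{FKW}. The first is a characterization due to Guzm\'an, Hru\v s\'ak and Mart\'inez~\cite[Proposition~1]{GHM}.

\begin{theo}\label{theo:GHM}
A filter $\F$ is $\B$-Canjar if and only if, for every sequence $\bar X=\langle X_n\mid n\in\om\rangle$ of members of $\pos{\F}$, there is $f\in\B$ with $\bar X_f\in\pos{\F}$.
\end{theo}

The second is a preservation theorem of Judah and Shelah~\cite[Theorem~2.2]{JS}.

\begin{theo}\label{theo:JS}
Let $\langle\PP_\alpha,\dot{\mathbb Q}_\alpha\mid\alpha<\delta\rangle$ be a finite support iteration of c.c.c.\ forcings of limit length~$\delta$. If every $\PP_\alpha$ with $\alpha<\delta$ forces that $\B$ is unbounded, then so does~$\PP_\delta$.
\end{theo}

\subsection{Ultrafilters which avoid an almost disjoint family}\label{subsec:avoid}

We will work under the following hypothesis:
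\begin{equation}\label{eq:hyp}
\text{for every $G\subs\om^\om$ with $|G|<\cc$ there is $f\in\B$ with $f\not\leq^*g$ for all $g\in G$.}
\end{equation}
It holds if $\cc$ is regular and $\B$ is an unbounded $\leq^*$-increasing sequence of length~$\cc$. Indeed, choose $f_g\in\B$ with $f_g\not\leq^*g$ for each $g\in G$, and let $f\in\B$ be an upper bound of these functions.

\begin{lemm}\label{lemm:small}
Assume~\eqref{eq:hyp}. Then every filter with a base of size less than~$\cc$ is $\B$-Canjar.
\end{lemm}

\begin{proof}
Let $\F$ be such a filter, and let $X_n\in\pos{\F}$ for all~$n$. For each $Y$ in the base, choose $g_Y$ such that $Y\cap g_Y(n)$ has a subset in~$X_n$ for every~$n$. If $f\in\B$ satisfies $f\not\leq^*g_Y$ for all these~$Y$, then $\bar X_f\in\pos{\F}$. Now apply Theorem~\ref{theo:GHM}.
\end{proof}

\begin{theo}\label{theo:ultra}
Assume~\eqref{eq:hyp}, and let $A$ be an infinite almost disjoint family. Then there is a $\B$-Canjar ultrafilter~$\U$ with $\U\cap A=\emptyset$.
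\end{theo}

In~\cite[Section~4]{BR}, such an ultrafilter is obtained after adding Cohen reals. The proof below needs no preparatory forcing. It combines Canjar's construction~\cite{Canjar} with a case distinction according to whether $A$ is contained in an $F_\sigma$ ideal. This distinction goes back to~\cite{Laflamme} and~\cite{Brendle}, and the way we use it is close to~\cite{GHM} and~\cite{GK}.

Let us call a filter $\F$ \emph{admissible} if $\F^*\cup A$ generates a proper ideal. If $A$ is contained in an $F_\sigma$ ideal, let $\F_0$ be the dual filter of such an ideal. Otherwise, let $\F_0$ be the filter of cofinite sets. In both cases $\F_0$ is admissible and is a countable union of compact sets. The following lemma handles one sequence~$\bar X$.

\begin{lemm}\label{lemm:step}
Assume~\eqref{eq:hyp}. Let $\F\supseteq\F_0$ be an admissible filter which is the union of fewer than~$\cc$ many compact sets, and let $\bar X=\langle X_n\mid n\in\om\rangle$ be a sequence of sets of nonempty finite sets. Then there is an admissible filter~$\F'$, generated by $\F$ together with one compact set, such that one of the following holds:
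\begin{enumerate}
\item[(a)] $X_n\notin\pos{\F'}$ for some $n\in\om$, or
\item[(b)] there is $f\in\B$ such that $\bar X_f\in\pos{\mathcal G}$ for every filter $\mathcal G\supseteq\F'$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\J$ be the ideal generated by $\F^*\cup A$. For $n\in\om$, consider the compact set
\[
L_n:=\{Z\subs\om\mid Z\text{ has no subset in }X_n\}.
\]
If some $L_n$ has a member $Z\notin\J$, then $\F\cup\{Z\}$ generates an admissible filter which satisfies~(a). So let us assume that $L_n\subs\J$ for all~$n$. Let $L_n'$ be the set of all unions of $n+1$ members of~$L_n$. It is compact as well, and $L_n'\subs\J$.

\smallskip
\textbf{Choosing witnesses.}
Write $\F=\bigcup\K$, where $\K$ consists of fewer than $\cc$ many compact sets. For $K\in\K$, let $\J_K$ be the ideal generated by $\bigcup_nL_n$ and the complements of the members of~$K$. It is an $F_\sigma$ ideal contained in~$\J$. We define a countable family $W_K\subs\pow(\om)\setminus\J_K$, distinguishing two cases.

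\emph{Case 1: $A$ is contained in an $F_\sigma$ ideal.} Let $W_K:=\{\om\}$.

\emph{Case 2: $A$ is not contained in any $F_\sigma$ ideal.} Then $A\setminus\J_K$ is infinite. Otherwise the ideal generated by $\J_K\cup A$, which is proper because it is contained in~$\J$, would be $F_\sigma$. Let $W_K$ be a countably infinite subset of $A\setminus\J_K$.

\smallskip
\textbf{Choosing $f$.}
Fix $K\in\K$, $a\in W_K$ and $n\in\om$. For all $Y\in K$ and $Z\in L_n'$, the set $(a\cap Y)\setminus Z$ is infinite, since $a\notin\J_K$. By the compactness of $K\times L_n'$, there is a number $g_{K,a}(n)$ such that
\begin{equation}\label{eq:bound}
(a\cap Y)\setminus Z\text{ meets the interval }[n,g_{K,a}(n))\text{ for all }Y\in K\text{ and }Z\in L_n'.
\end{equation}
There are fewer than $\cc$ many pairs $(K,a)$. By~\eqref{eq:hyp}, we can fix $f\in\B$ with $f\not\leq^*g_{K,a}$ for all of them. Let
\[
L:=\{Z\subs\om\mid Z\cap f(n)\in L_n\text{ for all }n\in\om\}.
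\]
This set is compact, and it consists precisely of the sets which have no subset in~$\bar X_f$.

\begin{clai}
$\F^*\cup A\cup L$ generates a proper ideal.
\end{clai}

\begin{proof}
Let $Y\in\F$, let $b$ be a finite union of members of~$A$, and let $Z=Z_0\cup\dots\cup Z_m$ with $Z_j\in L$ for $j\leq m$. We have to show that $Y\setminus(Z\cup b)$ is infinite. In Case~1 we have $A\subs\F^*$, so we may replace $Y$ by $Y\setminus b$ and assume that $b=\emptyset$.

Fix $K\in\K$ with $Y\in K$. In both cases, there is $a\in W_K$ which is almost disjoint from~$b$. There are infinitely many $n\geq m$ with $f(n)>g_{K,a}(n)$. For each such~$n$, we have $Z\cap f(n)\in L_n'$, so~\eqref{eq:bound} provides an element of $(a\cap Y)\setminus Z$ in the interval $[n,f(n))$. Hence $(a\cap Y)\setminus Z$ is infinite, and only finitely many of its elements belong to~$b$.
\end{proof}

By the claim, $\F$ and the compact set $\{\om\setminus Z\mid Z\in L\}$ generate an admissible filter~$\F'$. Every filter $\mathcal G\supseteq\F'$ is disjoint from~$L$, which means that $\bar X_f\in\pos{\mathcal G}$. So (b) holds.
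\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ultra}]
Let $\langle Y_\gamma\mid\gamma<\cc\rangle$ enumerate $\pow(\om)$, and let $\langle\bar X^\gamma\mid\gamma<\cc\rangle$ enumerate all $\om$-sequences of sets of nonempty finite sets. Starting with~$\F_0$, we construct an increasing sequence of admissible filters~$\F_\gamma$ such that $\F_\gamma$ is a union of at most $|\gamma|+\aleph_0$ many compact sets.

At limit steps we take unions. Given $\F_\gamma$, let $\F'$ be obtained from Lemma~\ref{lemm:step} for~$\bar X^\gamma$. One of the sets $Y_\gamma$ and $\om\setminus Y_\gamma$ is not in the ideal generated by $(\F')^*\cup A$. Let $\F_{\gamma+1}$ be generated by $\F'$ and this set. The bound on the number of compact sets is kept, because $\{Y\mid\exists Y_0\in K_0\ \exists Y_1\in K_1\ (Y_0\cap Y_1\subs Y)\}$ is compact whenever $K_0$ and $K_1$ are.

Then $\U:=\bigcup_{\gamma<\cc}\F_\gamma$ is an admissible ultrafilter, so $\U\cap A=\emptyset$. Suppose that all terms of $\bar X^\gamma$ belong to $\pos{\U}$. Then alternative~(a) did not occur at step~$\gamma$. So (b) did, and there is $f\in\B$ with $\bar X^\gamma_f\in\pos{\U}$. By Theorem~\ref{theo:GHM}, $\U$ is $\B$-Canjar.
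\end{proof}

If $\B$ consists of all increasing functions, then \eqref{eq:hyp} says that $\dd=\cc$. So we obtain the following extension of Canjar's theorem~\cite{Canjar}.

\begin{coro}
Assume $\dd=\cc$. Then every mad family is disjoint from an ultrafilter~$\U$ such that $\MM(\U)$ adds no dominating real.
\end{coro}

\section{Preserving unboundedness: $\bb<\aB$}\label{sec:iteration}

In this section, we prove Main Theorem~\ref{main:con}. A \emph{code} is a real which codes a continuous function from $\om^\om$ to $[\om]^\om$. Given a sequence $\bar g=\langle g_i\mid i<\kappa\rangle$ of codes, let $A(\bar g)$ be the union of the ranges of the coded functions. Note that $A(\bar g)$ may acquire new members when we pass to a larger model.

\subsection{The single step}

\begin{lemm}\label{lemm:kill}
Suppose that $A(\bar g)$ is an almost disjoint family, and that $\U$ is an ultrafilter with $\U\cap A(\bar g)=\emptyset$. In any forcing extension, every pseudo-intersection of~$\U$ is almost disjoint from all members of $A(\bar g)$, as computed in that extension.
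\end{lemm}

\begin{proof}
Fix $i<\kappa$. By Proposition~\ref{prop:cover}, the ground model contains a sequence $\langle X_j\mid j\in\om\rangle$ of members of~$\U^*$ such that
\[
\forall r\in\om^\om\ \exists j\in\om\ \ g_i(r)\subs X_j.
\]
This statement is $\boldsymbol{\Pi}^1_1$, so it remains true in the extension. A pseudo-intersection of~$\U$ is almost disjoint from each~$X_j$, and hence from each~$g_i(r)$.
\end{proof}

\subsection{Definition of the forcing iteration}

If $\kappa=\om_1$, let $V:=V_0$. Otherwise, let $V$ be the extension of~$V_0$ by the finite support iteration of Hechler forcing of length~$\kappa$. In~$V$, we have $\bb=\cc=\kappa$ and $2^\kappa=\kappa^+$. Fix in~$V$ an unbounded $\leq^*$-increasing sequence~$\B$ of increasing functions of length~$\kappa$. It remains countably directed in all c.c.c.\ extensions.

In~$V$, we define a finite support iteration $\langle\PP_\alpha,\MM(\dot\F_\alpha)\mid\alpha<\kappa^+\rangle$. For $\alpha<\kappa^+$, the forcing $\PP_\alpha$ is c.c.c.\ and has a dense subset of size at most~$\kappa$. So it forces $\cc=\kappa$, and there are only $\kappa^+$ many nice $\PP_\alpha$-names for sequences of reals of length at most~$\kappa$. By the usual bookkeeping, each stage is assigned one such sequence from its model, in such a way that every sequence of at most $\kappa$ many reals in $V[\PP_{\kappa^+}]$ is assigned to cofinally many stages.

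We prove along with the definition that $\B$ is unbounded in $V[\PP_\alpha]$. Suppose that this holds for~$\alpha<\kappa^+$, and work in $V[\PP_\alpha]$. Since $\cc=\kappa$, hypothesis~\eqref{eq:hyp} is satisfied. We define $\F_\alpha$ as follows.
\begin{enumerate}
\item Suppose that the assigned sequence is a sequence $\bar g$ of $\kappa$ many codes such that $A(\bar g)$ is an infinite almost disjoint family. Using Theorem~\ref{theo:ultra}, let $\F_\alpha$ be a $\B$-Canjar ultrafilter which is disjoint from $A(\bar g)$.
\item Suppose that the assigned sequence has length less than~$\kappa$ and consists of subsets of~$\om$ which generate a filter. Let $\F_\alpha$ be this filter.
\item In all other cases, let $\F_\alpha$ be the filter of cofinite sets.
\end{enumerate}
By Lemma~\ref{lemm:small}, $\F_\alpha$ is $\B$-Canjar in (2) and (3) as well. So $\B$ is unbounded in $V[\PP_{\alpha+1}]$. At limit stages, including~$\kappa^+$, we apply Theorem~\ref{theo:JS}.

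\subsection{The final model}

Let $W:=V[\PP_{\kappa^+}]$. This is a c.c.c.\ extension of~$V_0$, and counting nice names shows that $\cc\leq\kappa^+$ in~$W$. Since $\B$ is unbounded in~$W$, we have $\bb\leq\kappa$. The stages of type~(2) yield $\pp\geq\kappa$. By~\eqref{eq:ZFC}, $\pp=\h=\bb=\kappa$.

\begin{lemm}
In~$W$, no mad family is the union of $\kappa$ many analytic sets.
\end{lemm}

\begin{proof}
Let $\bar g\in W$ be a sequence of $\kappa$ many codes such that $A(\bar g)$ is an infinite almost disjoint family in~$W$. Let $\alpha$ be a stage to which $\bar g$ is assigned. The family $A(\bar g)$ of $V[\PP_\alpha]$ is a subset of the one of~$W$, so it is almost disjoint. It is also infinite: for each~$n$, the ranges of finitely many of the~$g_i$ together have at least $n$ elements in~$W$, and this $\boldsymbol{\Sigma}^1_1$ statement is absolute.

So $\alpha$ is a stage of type~(1), and $\MM(\F_\alpha)$ adds an infinite pseudo-intersection~$x$ of the ultrafilter~$\F_\alpha$. By Lemma~\ref{lemm:kill}, applied over $V[\PP_\alpha]$, the set $x$ is almost disjoint from every member of $A(\bar g)$ in~$W$.
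\end{proof}

It follows that $\aB=\cc=\kappa^+$ in~$W$. Finally, any $\kappa$ many subsets of~$\om$ belong to $V[\PP_\alpha]$ for some stage~$\alpha$ of type~(1). None of them splits the pseudo-intersection of the ultrafilter~$\F_\alpha$ which is added there. So $\sss=\kappa^+$.

This concludes the proof of Main Theorem~\ref{main:con}.

\begin{coro}\label{coro:L}
It is consistent that there is no $\boldsymbol{\Sigma}^1_2$ mad family and $\om^\om\cap L$ is unbounded.
\end{coro}

\begin{proof}
Carry out the construction with $V_0=L$ and $\kappa=\om_1$. Then $\B\subs L$ is unbounded in~$W$. Every $\boldsymbol{\Sigma}^1_2$ set is a union of $\om_1$ many Borel sets, and $\aB=\om_2$ holds in~$W$.
\end{proof}

\section{Further discussion and questions}\label{sec:questions}

\subsection{The case $\h=\om_1$}

The hypothesis $\h>\om_1$ in Main Theorem~\ref{main:ZFC} is needed in our proof because the derivatives of the different pieces may terminate at unboundedly many countable ordinals.

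\begin{ques}
Is $\min\{\bb,\sss\}\leq\aB$ a theorem of ZFC?
\end{ques}

By the following observation, a counterexample cannot be obtained by the usual way of making $\sss$ large, namely by diagonalizing longer and longer parts of one ultrafilter.

\begin{prop}
Let $\om\leq\mu<\bb$, and suppose that there is an ultrafilter~$\U$ such that any $\mu$ many members of~$\U$ have an infinite pseudo-intersection. Then $\mu<\aB$.
\end{prop}

\begin{proof}
Let $A$ be an infinite almost disjoint family which is a union of $\mu$ many Borel sets. In the notation of Section~\ref{subsec:ideals}, let $N_X:=\{n\mid X^{(n)}\notin\U\}$ for $X\subs\om$. The sets $X$ with $N_X\in\U$ form a maximal ideal which contains~$A$. By Proposition~\ref{prop:cover}, $A$ is covered by a subset $\mathcal X$ of this ideal of size at most~$\mu$. Let $y$ be an infinite pseudo-intersection of the sets $N_X$ and $\om\setminus X^{(n)}$, for $X\in\mathcal X$ and $n\in N_X$. Then $\mathcal X\subs\I_y$, so $A$ is not maximal by Lemma~\ref{lemm:diagonal}.
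\end{proof}

\subsection{Larger gaps}

Our construction of $\B$-Canjar ultrafilters relies on~\eqref{eq:hyp}, which we get from $|\B|=\cc$ in the intermediate models. For this reason the iteration has length~$\kappa^+$. Brendle and Fischer~\cite{BF} obtained $\bb=\kappa<\af=\sss=\lambda$ for regular $\kappa<\lambda$ above a measurable cardinal. We do not know the answer to the following.

\begin{ques}
Is it consistent that $\bb=\om_1$ and $\aB>\om_2$?
\end{ques}

Finally, the arguments of this paper make no distinction between closed and analytic pieces. So they leave open the problem from~\cite{BK} whether $\aB<\acl$ is consistent.

\end{document}
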